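# Almost regularity without Ekeland's principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cibulka proved an Ioffe-type criterion for almost openness with a linear rate that needs neither completeness nor a closed graph. He deduced it from an approximate Ekeland principle. We show that no variational principle is needed: the infimum $m$ of the residual over one fixed set satisfies $m\le\lambda m$ with $\lambda<1$, and so vanishes. The same observation gives his perturbation theorem directly. We also prove the approximate Ekeland principle itself by a short counting argument. All three results are obtained at full strength, and the proofs use no outside result.

## 1. Introduction

Let $(X,d)$ and $(Y,\varrho)$ be metric spaces. We write $B(x,r)$ and $B[x,r]$ for open and closed balls; a ball of infinite radius is the whole space. Let $W\subset X\times Y$, $c>0$ and $\gamma:X\to[0,\infty]$. A set-valued mapping $G:X\rightrightarrows Y$ has **property $(\mathcal O)$ on $W$ for $c$ and $\gamma$** if

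$$
y\in\overline{G(B(x,t))}\qquad\text{whenever }(x,y)\in W,\ z\in G(x),\ \varrho(z,y)<ct<c\gamma(x).
$$

For $W=U\times V$ this is almost openness with a linear rate, as in [3, Definition 3.1].

### Known results and proofs

The criterion for exact openness under completeness assumptions goes back to Fabian and Preiss [5] and to Ioffe (see [7]). It is usually derived from Ekeland's variational principle. Cibulka [3] proved the following results without completeness.

* **The criterion for $(\mathcal O)$** [3, Propositions 4.1, 4.5 and 7.1], which is the main result of that paper.
* **An approximate Ekeland principle** [3, Theorem 2.5], which is its main tool.
* **Stability of $(\mathcal O)$ under Lipschitz perturbations** [3, Theorems 5.1 and 5.3]. This follows the exact theory of Cibulka and Roubal [4] and extends a global result of Ait Mansour, Bahraoui and El Bekkali [1].

The only earlier proof of the criterion that I know is the one in [3]. It builds a sequence by approximately solving a new constrained minimization problem at each step. A limit argument and a contradiction show that late terms are approximate Ekeland points. A second contradiction shows that such points have small residual. The perturbation theorems then use an auxiliary product metric on the graph.

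Khanh, Kruger and Thao [8, Section 2.2] prove an exact criterion without quoting Ekeland's principle, but they use a recursion of the same kind, together with completeness. Their proof of Ekeland's principle [8, Theorem 2.13] can be adapted to give [3, Theorem 2.5], and is the shortest earlier route to that theorem that I know. At each step it takes at least half of the supremum of the possible gains, and the triangle inequality shows that this supremum at least halves.

### What is new

The theorems below are Cibulka's. The contribution is their proofs.

1. The criterion is proved with one triangle inequality and one infimum (Section 2). There is no variational principle, sequence or argument by contradiction. The proof also works under a strictly weaker hypothesis.
2. The approximate Ekeland principle is proved by counting steps (Section 3). Unlike the arguments of [3] and [8], this uses no infimum or supremum, and the variational inequality is obtained without the triangle inequality.
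3. The perturbation theorem is proved with its original constants and without a product metric (Section 4).

The ingredients are classical. The set $S$ below is the usual section of the Bishop–Phelps order. The inequality $m\le\lambda m$ is familiar from a proof of the contraction principle (see [6, Chapter 2]); here it replaces the successive approximations of Lyusternik and Graves. Counting steps of definite decrease is standard in the analysis of descent methods.

## 2. The criterion

A function $\eta:Z\times Z\to[0,\infty]$ satisfies the *triangle inequality* if $\eta(p,q)\le\eta(p,s)+\eta(s,q)$ for all $p,q,s\in Z$.

**Lemma.** *Let $\eta:Z\times Z\to[0,\infty]$ satisfy the triangle inequality, and let $p_0\in Z$ with $\eta(p_0,p_0)=0$. Let $\varphi:Z\to[0,\infty)$ and $\lambda\in(0,1)$, and put*

$$
S=\{p\in Z:\ \varphi(p)+\eta(p,p_0)\le\varphi(p_0)\}.
$$

*Suppose that for every $p\in S$ with $\varphi(p)>0$ there is $p'\in Z$ with*

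$$
\varphi(p')+\eta(p',p)\le\varphi(p)\qquad\text{and}\qquad\varphi(p')\le\lambda\varphi(p).\tag{1}
$$

*Then $\inf_S\varphi=0$.*

*Proof.* Since $p_0\in S$, the number $m=\inf_S\varphi$ is finite. Let $p\in S$. If $\varphi(p)=0$, put $p'=p$. Otherwise take $p'$ from (1), so that

$$
\varphi(p')+\eta(p',p_0)\le\varphi(p')+\eta(p',p)+\eta(p,p_0)\le\varphi(p)+\eta(p,p_0)\le\varphi(p_0).
$$

In both cases $p'\in S$, so $m\le\varphi(p')\le\lambda\varphi(p)$. Taking the infimum over $p\in S$ gives $m\le\lambda m$. Hence $m=0$. ∎

The criterion is this lemma applied to the graph.

**Theorem 1.** *Let $X,Y$ be metric spaces, $G:X\rightrightarrows Y$, $W\subset X\times Y$, $\gamma:X\to[0,\infty]$, $c>0$ and $\alpha\ge0$. Suppose that whenever $(x,y)\in W$, $z\in G(x)$ and $\varrho(z,y)<c\gamma(x)$, there is $\lambda\in(0,1)$ with the following property. For every $(u,v)\in\operatorname{gph}G$ with*

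$$
0<\varrho(v,y)\le\varrho(z,y)-c\max\{d(u,x),\alpha\varrho(v,z)\}\tag{2}
$$

*there is $(u',v')\in\operatorname{gph}G$ with*

$$
\varrho(v',y)+c\max\{d(u',u),\alpha\varrho(v',v)\}\le\lambda\varrho(v,y).\tag{3}
$$

*Then $G$ has property $(\mathcal O)$ on $W$ for $c$ and $\gamma$.*

*Proof.* Let $(x,y)\in W$, $z\in G(x)$ and $\varrho(z,y)<ct<c\gamma(x)$. Take $Z=\operatorname{gph}G$, $p_0=(x,z)$ and

$$
\varphi(u,v)=\varrho(v,y),\qquad \eta\big((u',v'),(u,v)\big)=c\max\{d(u',u),\alpha\varrho(v',v)\}.
$$

Condition (2) says that $(u,v)\in S$ and $\varphi(u,v)>0$, and (3) implies (1). By the Lemma, $S$ contains pairs $(u,v)$ with $v$ arbitrarily close to $y$. Each of them satisfies $c\,d(u,x)\le\varrho(z,y)<ct$, so $v\in G(B(x,t))$. ∎

For $W=U\times V$ and $0<\alpha<1/c$, Theorem 1 gives [3, Proposition 4.5]. For $W=U\times V$, $\alpha=0$ and single-valued $G$, it gives [3, Proposition 4.1].

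Proposition 7.1 of [3] treats general $W$, with $\alpha=0$ and single-valued $G$. It has two further conclusions, which the same argument provides.

**Addendum.** *Under the hypotheses of Theorem 1, let $(x,y)\in W$, $z\in G(x)$ and $\varrho(z,y)<c\gamma(x)$. There are $(u_k,v_k)\in\operatorname{gph}G$ such that $(u_k)$ is a Cauchy sequence in $B[x,\varrho(z,y)/c]$ and $v_k\to y$. If $X$ is complete and $\operatorname{gph}G$ is closed, as it is for a continuous single-valued mapping, then $y\in G\big(B[x,\varrho(z,y)/c]\big)$.*

*Proof.* In the notation above, put $p_{k+1}=p_k'$ and write $p_k=(u_k,v_k)$. All $p_k$ lie in $S$, so $c\,d(u_k,x)\le\varrho(z,y)$. By (1),

$$
c\,d(u_{k+1},u_k)\le\varrho(v_k,y)\le\lambda^k\varrho(z,y).
$$

Thus $(u_k)$ is Cauchy and $v_k\to y$. Under the extra assumptions, $u=\lim u_k$ lies in the same closed ball and $y\in G(u)$. ∎

**Remark 1.** Only (1) was used, so (3) can be replaced by the two inequalities

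$$
\varrho(v',y)+c\max\{d(u',u),\alpha\varrho(v',v)\}\le\varrho(v,y),\qquad \varrho(v',y)\le\lambda\varrho(v,y).
$$

This hypothesis is strictly weaker. For the identity on $\mathbb R$, with $\alpha=0$ and the sharp constant $c=1$, it holds with $u'=v'=y$. Condition (3) fails for $u\ne y$, because $|u'-y|+|u'-u|\ge|u-y|$.

## 3. The approximate Ekeland principle

The following is [3, Theorem 2.5]. It is not used elsewhere in this paper. We write $\mathbb N=\{1,2,\dots\}$, and all indices are finite.

**Theorem 2.** *Let $X$ be a set and let $\eta:X\times X\to[0,\infty]$ satisfy the triangle inequality. Let $\varphi:X\to[0,\infty]$ and $x\in X$ with $\varphi(x)<\infty$. Then there are $N\in\mathbb N\cup\{\infty\}$ and points $(u_k)_{k=1}^N$ with $u_1=x$ such that:*

*(i) $\varphi(u_j)+\eta(u_j,u_k)<\varphi(u_k)$ whenever $1\le k<j\le N$;*

*(ii) for every $\varepsilon>0$ there is an index $n\le N$ such that, whenever $n\le k\le N$,*

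$$
\varphi(v)+\eta(v,u_k)>\varphi(u_k)-\varepsilon\qquad\text{for all }v\in X.\tag{4}
$$

*Proof.* For $q\in\mathbb N$, call $v$ a *$q$-step from $u$* if

$$
\varphi(v)+\eta(v,u)\le\varphi(u)-1/q.
$$

Start at $u_1=x$. Let $u_{k+1}$ be a $q$-step from $u_k$ with $q$ as small as possible. If there is no step from $u_k$, stop and put $N=k$. If the process never stops, put $N=\infty$.

All values $\varphi(u_k)$ are finite, and $\eta(u_{k+1},u_k)<\varphi(u_k)-\varphi(u_{k+1})$ for $k<N$. Summing and using the triangle inequality gives (i).

Given $\varepsilon>0$, put $q=\lceil1/\varepsilon\rceil$. If (4) fails at $k$, there is a $q$-step from $u_k$. By our rule, $k<N$ and $\varphi(u_{k+1})\le\varphi(u_k)-1/q$. The values $\varphi(u_k)$ are decreasing and nonnegative, so this happens for at most $q\varphi(x)$ indices $k$. Let $n$ be the index following the last of them, or $n=1$ if there are none. ∎

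The proof shows that (ii) holds for these points for an arbitrary $\eta\ge0$, with at most $\lceil1/\varepsilon\rceil\varphi(x)$ exceptional indices. The argument of [8] uses the triangle inequality at this point and obtains a geometric rate in return. Theorem 2 does not require a rate.

**Remark 2.** An infinite recursion cannot be avoided in Theorem 2, because over ZF the theorem implies the axiom of dependent choice. The analogous fact for Ekeland's principle is known; see Brunner [2].

To see this, let $R$ be a relation on a nonempty set in which every element has an $R$-successor. Let $X$ be the set of finite sequences $(a_1,\dots,a_j)$ with $a_iRa_{i+1}$ for all $i<j$, and let $x$ be the empty sequence. Put $\varphi(s)=2^{-\operatorname{length}(s)}$. Let $\eta(s',s)$ be $0$ if $s'$ extends $s$, and $\infty$ otherwise. This $\eta$ satisfies the triangle inequality.

By (i), each $u_{k+1}$ properly extends $u_k$. If $N$ were finite, a proper extension of $u_N$ would violate (4) for small $\varepsilon$. Hence $N=\infty$, and the union of the $u_k$ is an infinite sequence with $a_iRa_{i+1}$ for all $i$.

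By contrast, our proofs of Theorems 1 and 3 use no form of choice. In this precise sense, the tool used for them in [3] is stronger than they require.

## 4. Perturbations

Let $X$ be a metric space and $Y$ a linear metric space with a translation-invariant metric $\varrho$. Write $|v|=\varrho(v,0)$, so that $\varrho(v,w)=|v-w|$ and $|v\pm w|\le|v|+|w|$. The following is [3, Theorem 5.3].

**Theorem 3.** *Let $0<\ell<c<\infty$ and $a,b,r,\delta\in(0,\infty]$. Let $F,H:X\rightrightarrows Y$, $\bar z\in F(\bar x)$ and $\bar w\in H(\bar x)$. Assume:*

*(A) For all $u\in B(\bar x,a+r)$, $z\in F(u)\cap B(\bar z,c(a+r)+b+\delta)$ and $s\in(0,r)$,*

$$
B[z,cs]\cap B(\bar z,c(a+2r)+b+\delta)\subset\overline{F(B[u,s])}.
$$

*(B) For all $u,u'\in B(\bar x,a+2r)$,*

$$
H(u)\cap B(\bar w,\ell(a+r)+\delta)\subset H(u')+B[0,\ell\,d(u,u')].
$$

*(C) For all $u\in B(\bar x,a+r)$ and $v\in(F+H)(u)\cap B(\bar z+\bar w,b+cr)$, there is $w\in H(u)\cap B(\bar w,\ell(a+r)+\delta)$ with $v\in F(u)+w$.*

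*Then $F+H$ has property $(\mathcal O)$ on $B(\bar x,a)\times B(\bar z+\bar w,b)$ for $c-\ell$ and $\gamma\equiv r$.*

*Proof.* Put $G=F+H$. Let $x\in B(\bar x,a)$, $y\in B(\bar z+\bar w,b)$, $v_0\in G(x)$ and $t\in(0,r)$ satisfy $|v_0-y|<(c-\ell)t$. Choose $\sigma\in(0,c-\ell)$ with $|v_0-y|<\sigma t$. In the Lemma take $Z=\operatorname{gph}G$, $p_0=(x,v_0)$ and

$$
\varphi(u,v)=|v-y|,\qquad \eta\big((u',v'),(u,v)\big)=\sigma\,d(u',u),\qquad \lambda=1-\sigma/c.
$$

Every $(u,v)\in S$ satisfies $d(u,x)<t$ and $|v-y|<\sigma t$. So the Lemma gives $y\in\overline{G(B(x,t))}$ once (1) is verified. As in [3], we use the usual Lyusternik–Graves correction.

Let $(u,v)\in S$ with $s:=|v-y|/c>0$. Then $s<r$ and $u\in B(\bar x,a+r)$, and both $v$ and $y$ lie in $B(\bar z+\bar w,\,b+(c-\ell)r)$. By (C), $v=z+w$ with $z\in F(u)$, $w\in H(u)$ and $|w-\bar w|<\ell(a+r)+\delta$. Hence the distances from $\bar z$ to $z=v-w$ and to $y-w$ are both less than

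$$
b+(c-\ell)r+\ell(a+r)+\delta\le c(a+r)+b+\delta.
$$

Also $|(y-w)-z|=cs$. So (A) gives $u'\in B[u,s]$ and $z'\in F(u')$ with

$$
|z'-(y-w)|\le(c-\ell-\sigma)s.
$$

Since $u,u'\in B(\bar x,a+2r)$, (B) gives $w'\in H(u')$ with $|w'-w|\le\ell s$. The point $v'=z'+w'\in G(u')$ therefore satisfies

$$
|v'-y|\le(c-\sigma)s=\lambda|v-y|,\qquad |v'-y|+\sigma\,d(u',u)\le cs=|v-y|.
$$

This is (1). ∎

The local theorem [3, Theorem 5.1] follows. Let $\overline{\operatorname{sur}}\,F(\bar x,\bar z)$ be the supremum of those $c>0$ for which there is $\beta>0$ such that $F$ has $(\mathcal O)$ on $B(\bar x,\beta)\times B(\bar z,\beta)$ for $c$ and $\gamma\equiv\beta$, with $\sup\emptyset=0$. Let $\operatorname{lip}h(\bar x)$ be the infimum of the Lipschitz constants of $h$ on neighbourhoods of $\bar x$.

**Corollary.** *If $\bar z\in F(\bar x)$ and $h$ is a single-valued mapping into $Y$, defined and Lipschitz near $\bar x$, then*

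$$
\overline{\operatorname{sur}}\,(F+h)(\bar x,\bar z+h(\bar x))\ge\overline{\operatorname{sur}}\,F(\bar x,\bar z)-\operatorname{lip}h(\bar x).
$$

*Proof.* We may assume that the right side is positive. Take $\operatorname{lip}h(\bar x)<\ell<c<\overline{\operatorname{sur}}\,F(\bar x,\bar z)$. Put $H(u)=\{h(u)\}$ where $h$ is defined and $H(u)=\emptyset$ elsewhere. Put $\bar w=h(\bar x)$, and let $a=b=r=\delta$ be sufficiently small.

The Lipschitz bound gives (B), and it gives (C) with $w=h(u)$. The mapping $F$ has $(\mathcal O)$ near $(\bar x,\bar z)$ for some $c_1>c$, and $B[z,cs]\subset B(z,c_1s)$, so (A) holds. By Theorem 3, the left side is at least $c-\ell$. Take the supremum over $c$ and $\ell$. ∎

## References

1. M. Ait Mansour, M. A. Bahraoui and A. El Bekkali, *Metric regularity and Lyusternik–Graves theorem via approximate fixed points of set-valued maps in noncomplete metric spaces*, Set-Valued Var. Anal. 30 (2022).
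2. N. Brunner, *Topologische Maximalprinzipien*, Z. Math. Logik Grundlag. Math. 33 (1987), 135–139.
3. R. Cibulka, *On almost regular mappings*, arXiv:2307.07274 (2023).
4. R. Cibulka and T. Roubal, *A quest for simple and unified proofs in regularity theory: perturbation stability*, J. Convex Anal. 30 (2023), 771–792.
5. M. Fabian and D. Preiss, *A generalization of the interior mapping theorem of Clarke and Pourciau*, Comment. Math. Univ. Carolin. 28 (1987), 311–324.
6. K. Goebel and W. A. Kirk, *Topics in Metric Fixed Point Theory*, Cambridge University Press, 1990.
7. A. D. Ioffe, *Variational Analysis of Regular Mappings: Theory and Applications*, Springer, 2017.
8. P. Q. Khanh, A. Y. Kruger and N. H. Thao, *An induction theorem and nonlinear regularity models*, SIAM J. Optim. 25 (2015); arXiv:1410.3032. Numbering follows the arXiv version.
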